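\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks

\begin{document}

\title[Sharp estimates for discontinuous kernels]{Sharp weighted estimates for singular integrals with discontinuous kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove sharp one and two-weight inequalities, for all $1<p<\infty$, for singular integrals and their maximal truncations when the kernel has the standard size but is H\"older continuous only in the mean, as in H\"ormander's condition. Such operators need not be dominated by sparse operators. We dominate them by positive forms built from sets whose overlap is exponentially integrable.

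In the one-weight case we show that the best power of the $A_p$ constant for this class is $1+\frac1{p(p-1)}$.

In the two-weight case we show that the bump condition which Cruz-Uribe, Martell and P\'erez found for the Hilbert, Riesz and Beurling-Ahlfors transforms remains sufficient. We need a monotonicity property of the Young functions, which holds for logarithmic and iterated logarithmic bumps and cannot be omitted. The regularity is optimal: the theorem holds for a given modulus of mean continuity if and only if that modulus is of H\"older type. We also give a condition of H\"ormander type, allowing jumps, under which the original one and two-weight theorems hold with no change.
\end{abstract}

\maketitle

\section{Introduction}

Much of the weighted theory of singular integrals is organized around two questions. The first asks how the norm of an operator on $L^p(w)$, $1<p<\infty$, grows with
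\[ [w]_{A_p}=\sup_Q\,\av wQ\av{w^{1-p'}}Q^{p-1},\qquad \av fQ=\frac1{|Q|}\int_Q|f(x)|\,dx. \]
The second asks by how much the two averages must be enlarged in order to get an inequality with two unrelated weights.

For the Hilbert, Riesz and Beurling-Ahlfors transforms and their maximal truncations, Cruz-Uribe, Martell and P\'erez \cite[Theorems 1.1, 1.3, 1.4]{CMP} treated both questions by one method. They obtained
\begin{equation}\label{eq:one}
\|Tf\|_{L^p(w)}\le C[w]_{A_p}^{\max(1,\frac1{p-1})}\|f\|_{L^p(w)},
\end{equation}
which for the transforms themselves is due to Petermichl and to Petermichl and Volberg, and they proved that
\begin{equation}\label{eq:two}
\|Tf\|_{L^p(u)}\le C[u,v]_{A,B}\|f\|_{L^p(v)}
\end{equation}
whenever $\bar A\in B_{p'}$ and $\bar B\in B_p$, where
\[ [u,v]_{A,B}=\sup_Q\|u^{1/p}\|_{A,Q}\|v^{-1/p}\|_{B,Q}. \]
Here $A$ and $B$ are Young functions, $\bar A(t)=\sup_{s>0}(st-A(s))$, and $\|f\|_{A,Q}=\inf\{\lambda>0:\av{A(|f|/\lambda)}Q\le1\}$. We write $\Phi\in B_p$ if $\int_1^\infty\Phi(t)t^{-p-1}\,dt<\infty$.

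Inequality \eqref{eq:one} was extended to all standard kernels by Hyt\"onen \cite{Hyt}, and \eqref{eq:two} by Lerner \cite{Ler13} and, for $p=2$, by Nazarov, Reznikov, Treil and Volberg \cite{NRTV}. Both now follow from sparse domination, which holds for Dini continuous kernels \cite{Lac,HRT} and under the $L^\infty$-H\"ormander condition \cite{Li}. For smooth kernels more is known about the weights: the bumps can be separated in $L^2$ \cite{Zhou}, and there are testing characterizations for the Riesz transforms \cite{T1,Quad}. All of these results use uniform continuity of the kernel away from the diagonal. The unweighted theory needs only continuity in the mean. In this paper we determine what becomes of \eqref{eq:one} and \eqref{eq:two} under hypotheses of that kind.

\subsection*{Singular integrals}
By a singular integral we mean a linear operator $T$, bounded on $L^2(\re^n)$, such that $Tf(x)=\int K(x,y)f(y)\,dy$ for $f\in L^\infty_c$ and almost every $x\notin\supp f$, where
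\begin{equation}\label{eq:size}
|K(x,y)|\le C|x-y|^{-n}.
\end{equation}
In order to treat $T$ and its truncations together we put
\[ T_*f(x)=\max\Big(|Tf(x)|,\ \sup_{r>0}\Big|\int_{|x-y|>r}K(x,y)f(y)\,dy\Big|\Big). \]
All inequalities are stated for $f\in L_c^\infty$. We say that $K$ has \emph{mean modulus} $\eta$ if, for all $y$ and $|h|\le r/2$,
\begin{equation}\label{eq:mean}
\int_{r\le|x-y|\le2r}|K(x,y+h)-K(x,y)|\,dx\le C\eta(|h|/r),
\end{equation}
and the same is true of the transposed kernel $K(y,x)$. For $0<\delta\le1$, let $\K_\delta$ be the class of singular integrals with mean modulus $t^\delta$.

These classes contain many familiar operators; see Kurtz and Wheeden \cite{KW}. One example is the operator $T_\Omega$ with kernel $\Omega(x-y)|x-y|^{-n}$, where $\Omega$ is bounded and homogeneous of degree zero, has mean zero on $S^{n-1}$, and is H\"older continuous in the norm of $L^1(S^{n-1})$. Another is any Fourier multiplier that satisfies H\"ormander's condition of some order $s>n/2$ and whose kernel obeys \eqref{eq:size}.

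\begin{theorem}\label{thm:one}
Let $T\in\K_\delta$ and $1<p<\infty$. For every $w\in A_p$,
\[ \|T_*f\|_{L^p(w)}\le C[w]_{A_p}^{1+\frac1{p(p-1)}}\|f\|_{L^p(w)}. \]
If $n\ge2$, then for each $p$ there is an operator $T_\Omega\in\K_{1/2}$ for which no smaller exponent is possible, even without truncations.
\end{theorem}

Sparse bounds with one enlarged average \cite{Li,CCDO} lead to the exponent $p'$ for $T$. The closest earlier work is \cite{Rough}, where the sharp power of $[w]_{A_2}$ for rough homogeneous kernels is found and the linear bound is shown to fail. The exponent in Theorem~\ref{thm:one} also occurs for smooth kernels and matrix weights \cite{CIM}.

Since this exponent is larger than the one in \eqref{eq:one}, operators in $\K_\delta$ need not satisfy the usual sparse bound. One might therefore expect that they also need larger bumps. Our main result is that they do not. We write $\Phi\in B_p^\downarrow$ if
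\[ \int_1^\infty\Big(\sup_{s\ge t}\frac{\Phi(s)}{s^p}\Big)\frac{dt}t<\infty. \]
This is the same as $\Phi\in B_p$ whenever $\Phi(t)/t^p$ is comparable to a decreasing function for large $t$, as it is for logarithmic and iterated logarithmic bumps.

\begin{theorem}\label{thm:two}
Let $T\in\K_\delta$ and $1<p<\infty$. If $\bar A\in B_{p'}^\downarrow$ and $\bar B\in B_p^\downarrow$, then for every pair of weights $(u,v)$,
\[ \|T_*f\|_{L^p(u)}\le C[u,v]_{A,B}\|f\|_{L^p(v)}. \]
The constant depends only on $n,p,\delta,A,B$, the norm of $T$ on $L^2$, and the constants in \eqref{eq:size} and \eqref{eq:mean}.
\end{theorem}

In particular, for any $\tau>0$ we may take
\begin{equation}\label{eq:log}
A(t)=t^p\log(e+t)^{p-1+\tau},\qquad B(t)=t^{p'}\log(e+t)^{p'-1+\tau}.
\end{equation}
The value $\tau=0$ is not allowed even for the Hilbert transform; see \cite{CMP}. By comparison, the Orlicz sparse bounds of \cite{IR} apply to $T\in\K_\delta$ once $p'-1$ is raised to $2p'-1$, or $p-1$ to $2p-1$.

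It is natural to ask for Theorem~\ref{thm:two} under H\"ormander's condition itself, or for all $B_p$ bumps, or for separated bumps. Each of these extensions is false.

\begin{theorem}\label{thm:sharp}
Let $n\ge1$ and $1<p<\infty$. In each of the following cases there is a sequence of singular integrals, satisfying \eqref{eq:size}, \eqref{eq:mean} and the $L^2$ bound uniformly, for which \eqref{eq:two} does not hold with a uniform constant.
\begin{enumerate}
\item[(a)] $\eta$ is any increasing concave function with $\eta(0)=0$ which is not $O(t^\delta)$ as $t\to0$ for any $\delta>0$, and $\bar A\in B^\downarrow_{p'}$, $\bar B\in B^\downarrow_p$ are suitably chosen.
\item[(b)] $\eta(t)=t^{1/2}$, and $\bar A\in B_{p'}$, $\bar B\in B_p$ are suitably chosen.
\item[(c)] $\eta(t)=t^{1/2}$, $A$ and $B$ are given by \eqref{eq:log} with $0<\tau<1$, and $[u,v]_{A,B}$ is replaced by $[u,v]_{A,t^{p'}}+[u,v]_{t^p,B}$.
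\end{enumerate}
\end{theorem}

Thus the H\"older moduli are exactly those for which Theorem~\ref{thm:two} is true. That H\"ormander's condition alone does not support a weighted theory was shown by Martell, P\'erez and Trujillo-Gonz\'alez \cite{MPT}.

\begin{remark}
The kernels in Theorem~\ref{thm:sharp} are not of convolution type. We do not prove or disprove Theorem~\ref{thm:two} for $T_\Omega$ with an arbitrary bounded $\Omega$. For that larger class Theorem~\ref{thm:one} gives only a lower bound for the best exponent.
\end{remark}

\subsection*{Kernels with jumps}
To recover the results of \cite{CMP} in their original form it is enough to put a local supremum inside H\"ormander's integral.

\begin{theorem}\label{thm:jump}
Let $T$ be a singular integral such that $K$ and its transpose satisfy
\begin{equation}\label{eq:jump}
\int_{|x-y|\ge4r}\ \sup_{|z-x|<r}|K(z,y+h)-K(z,y)|\,dx\le C
\end{equation}
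for all $y$ and $|h|\le r$. Then for $1<p<\infty$ the operator $T_*$ satisfies \eqref{eq:one}, and it satisfies \eqref{eq:two} whenever $\bar A\in B_{p'}$ and $\bar B\in B_p$.
\end{theorem}

In the $L^\infty$-H\"ormander condition the supremum is taken over a whole annulus. Condition \eqref{eq:jump} is weaker. It holds for Dini kernels, and also for $T_\Omega$ when $\Omega$ has bounded variation on the circle or is piecewise H\"older continuous with jumps along smooth hypersurfaces.

\subsection*{Organization}
Section~\ref{sec:prelim} collects known facts. In Section~\ref{sec:exp} we introduce the families of sets that replace sparse families of cubes, and in Section~\ref{sec:dom} we use them to dominate $T_*$. The weighted inequalities are deduced in Section~\ref{sec:proofs}, and the examples are given in Section~\ref{sec:ex}.

\section{Preliminary results}\label{sec:prelim}

Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $M$ is the Hardy-Littlewood maximal operator over cubes. We use the generalized H\"older inequality $\av{fg}Q\le2\|f\|_{A,Q}\|g\|_{\bar A,Q}$ and the following results.

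\begin{theorem}\label{thm:known}
Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] \textup{(\cite{Per})} If $\Phi\in B_p$, then $M_\Phi f(x)=\sup_{Q\ni x}\|f\|_{\Phi,Q}$ is bounded on $L^p$.
\item[(b)] \textup{(\cite{DGPP})} If an operator satisfies \eqref{eq:one} on $L^2(w)$ for all $w\in A_2$, then it does so on $L^p(w)$ for all $w\in A_p$.
\item[(c)] \textup{(\cite{HP})} There is $c_n\in(0,1)$ such that for $w\in A_p$ and $E\subset Q$,
\[ w(E)\le2(|E|/|Q|)^{c_n/[w]_{A_p}}\,w(Q). \]
\item[(d)] \textup{(\cite{CR})} If $\mu$ is a finite measure, $L>1$ and $w=(M\mu)^{1-1/L}$, then $\av wQ\le C_nL\inf_Qw$ for every cube $Q$.
\end{enumerate}
\end{theorem}

A family $\W$ of dyadic cubes is sparse if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\W$, with $|E_Q|\ge|Q|/2$. We put
\[ S_\W(f,g)=\sum_{Q\in\W}\av f{3Q}\av g{3Q}|Q|. \]
The next lemma is essentially contained in \cite[Section 5]{CMP}.

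\begin{lemma}\label{lem:sparse}
If $\W$ is sparse, $\bar A\in B_{p'}$ and $\bar B\in B_p$, then
\begin{align*}
S_\W(f,w^{1/p}h)&\lesssim[w]_{A_p}^{\max(1,\frac1{p-1})}\|f\|_{L^p(w)}\|h\|_{p'},\\
S_\W(f,u^{1/p}h)&\lesssim[u,v]_{A,B}\|f\|_{L^p(v)}\|h\|_{p'}.
\end{align*}
\end{lemma}

\begin{proof}
Let $M^c_w$ be the centered maximal operator with respect to $w\,dx$; its norm on $L^2(w)$ is at most $C_n$. For $x\in E_Q$,
\begin{align*}
\av f{3Q}\av{w^{1/2}h}{3Q}&\lesssim[w]_{A_2}\,M^c_{w^{-1}}(fw)(x)\,M^c_w(hw^{-1/2})(x),\\
\av f{3Q}\av{u^{1/p}h}{3Q}&\lesssim[u,v]_{A,B}\,M_{\bar B}(fv^{1/p})(x)\,M_{\bar A}h(x).
\end{align*}
Integrate over $E_Q$, sum, and use H\"older's inequality. With Theorem~\ref{thm:known}(a) this gives the second estimate. It gives the first for $p=2$, and the general case follows from Theorem~\ref{thm:known}(b) applied to $f\mapsto\sum\av f{3Q}\chi_{3Q}$.
\end{proof}

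If $T\in\K_\delta$, or if $T$ is as in Theorem~\ref{thm:jump}, then for every cube $P$ and all $y,y'\in P$,
\begin{equation}\label{eq:H}
\int_{\re^n\setminus3P}\big(|K(x,y)-K(x,y')|+|K(y,x)-K(y',x)|\big)\,dx\le C.
\end{equation}
(The region $|x-y|\lesssim\ell(P)$ is controlled by \eqref{eq:size}.) This is enough for a weak form of Cotlar's inequality.

\begin{lemma}\label{lem:cotlar}
Let $T$ be a singular integral satisfying \eqref{eq:H}. If $h$ is bounded and supported in a cube $R$, then $\int_RT_*h\,dx\lesssim\|h\|_\infty|R|$.
\end{lemma}

\begin{proof}
By \eqref{eq:size} and \eqref{eq:H}, for almost every $z\in B(x,r/2)$,
\[ \int_{|x-y|>r}K(x,y)h(y)\,dy=Th(z)-T(h\chi_{B(x,r)})(z)+O(\|h\|_\infty). \]
Averaging in $z$ and using the $L^2$ bound on the second term, we get $T_*h\lesssim M(Th)+\|h\|_\infty$ almost everywhere. Now apply the Cauchy-Schwarz inequality and the $L^2$ bounds for $M$ and $T$.
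\end{proof}

\section{Exponentially sparse families}\label{sec:exp}

Suppose that a measurable set $F_I\subset I$, possibly empty, is given for every dyadic cube $I$. For a dyadic cube $R$ let $N_R=\sum_{I\subset R}\chi_{F_I}$. We call the family $\{F_I\}$ \emph{exponentially sparse}, with rate $\theta>0$, if
\[ \av{2^{\theta N_R}}R\le2\qquad\text{for every dyadic }R. \]
The cubes $I$ with $F_I\ne\emptyset$ need not satisfy any packing condition. We use the definition only through the sets
\[ E_{I,i}=\{y\in F_I:N_I(y)=i\},\qquad i\ge1. \]
They partition $F_I$ up to a null set, and
\begin{equation}\label{eq:E}
|E_{I,i}|\le2^{1-\theta i}|I|,\qquad E_{I,i}\cap E_{I',i}=\emptyset\ \text{ if }I\ne I'.
\end{equation}
The second property holds because $N_I\ge N_{I'}+1$ on $F_I$ when $I'\subsetneq I$.

These two properties yield embedding theorems. They play the role that the embeddings for Carleson sequences play in \cite{NRTV,TV}.

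\begin{lemma}\label{lem:emb1}
Let $\{F_I\}$ be exponentially sparse, $w\in A_p$ and $\sigma=w^{1-p'}$. Then
\[ \sum_I\sigma(I)^{1-p}\Big(\int_{F_I}|f|\,dx\Big)^p\lesssim[w]_{A_p}^{\frac1{p-1}}\|f\|_{L^p(w)}^p. \]
\end{lemma}

\begin{proof}
Let $m$ be the least integer with $m\ge[\sigma]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$. For $l\ge0$ let $H_{I,l}$ be the union of the sets $E_{I,i}$ with $lm<i\le(l+1)m$. Then $|H_{I,l}|\le2^{1-\theta lm}|I|$, so Theorem~\ref{thm:known}(c) gives $\sigma(H_{I,l})\le4\cdot2^{-c_n\theta l}\sigma(I)$. By H\"older's inequality,
\[ \sigma(I)^{-1/p'}\int_{F_I}|f|\,dx\lesssim\sum_{l\ge0}2^{-c_n\theta l/p'}\Big(\int_{H_{I,l}}|f|^pw\,dx\Big)^{1/p}. \]
By \eqref{eq:E}, $\sum_I\chi_{H_{I,l}}\le m$ for each $l$. Minkowski's inequality in $\ell^p$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:emb2}
If $\{F_I\}$ is exponentially sparse and $\Phi\in B_p^\downarrow$, then
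\[ \sum_I\|h\chi_{F_I}\|_{\Phi,I}^p\,|I|\lesssim\|h\|_p^p. \]
\end{lemma}

\begin{proof}
Put $t_i=2^{\theta i/(2p)}$ and $\varphi_i=\sup_{s\ge t_i}\Phi(s)/s^p$. The hypothesis on $\Phi$ gives $\sum_i\varphi_i<\infty$ and $\Phi(t_i)\lesssim2^{\theta i/2}$. Fix $I$ and let
\[ \lambda^p=\frac1{|I|}\sum_{i\ge1}\varphi_i\int_{E_{I,i}}|h|^p\,dx. \]
We may assume $\lambda>0$. Since $\Phi(s)\le\Phi(t_i)+\varphi_is^p$ for all $s\ge0$,
\[ \frac1{|I|}\int_{F_I}\Phi(|h|/\lambda)\,dx\le\sum_i2^{1-\theta i}\Phi(t_i)+1\le C. \]
By convexity, $\|h\chi_{F_I}\|_{\Phi,I}\le C\lambda$. Now sum over $I$, using that the sets $E_{I,i}$ are disjoint for each fixed $i$.
\end{proof}

Our families will consist of the places where the averages of a function grow at a polynomial rate.

\begin{lemma}\label{lem:build}
Let $\W$ be sparse, $f\in L^1_{\rm loc}$ and $\epsilon>0$. There is an exponentially sparse family $\{F_I\}$, with rate $\epsilon/2$, which has the following property. If $J\subset P\subset I$ are dyadic cubes, $P\in\W$ and $J\not\subset F_I$, then
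\[ \av fJ\le C_{n,\epsilon}\big(\ell(I)/\ell(J)\big)^\epsilon\av fP. \]
\end{lemma}

\begin{proof}
Write $J^{j}$ for the $j$-th dyadic ancestor of $J$. Choose $j_0\ge1$ with $4\sum_{j\ge j_0}(j+1)2^{-\epsilon j/2}\le1$. For $j\ge j_0$ let $\mathcal H_j$ consist of the dyadic cubes $J$ for which there is $P\in\W$ with
\[ J\subset P\subset J^{j},\qquad\av fJ>2^{\epsilon j}\av fP. \]
Let $F_I$ be the union, over $j\ge j_0$, of the cubes $J\in\mathcal H_j$ with $J^{j}=I$. The stated property holds by definition if $\ell(I)\ge2^{j_0}\ell(J)$, and otherwise $\av fJ\le2^{nj_0}\av fP$.

Apply Chebyshev's inequality to each of the first $j+1$ generations of subcubes of $P$. For any dyadic $R$ this gives
\begin{equation}\label{eq:pack}
\sum_{J\in\mathcal H_j,\ J^{j}\subset R}|J|\le(j+1)2^{-\epsilon j}\sum_{P\in\W,\ P\subset R}|P|\le2(j+1)2^{-\epsilon j}|R|.
\end{equation}
We must show that $\av{2^{\epsilon N_R/2}}R\le2$. By monotone convergence we may discard all $F_I$ with $\ell(I)$ below a fixed threshold. The claim is then trivial for small $R$, and we use induction on $\ell(R)$. If $N_R(y)>0$, let $I\subset R$ be the largest cube with $y\in F_I$, and choose $J\in\mathcal H_j$ with $y\in J$ and $J^{j}=I$. Then $N_R(y)\le j+N_J(y)$. Hence
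\[ \int_R2^{\epsilon N_R/2}\,dy\le|R|+\sum_{j\ge j_0}2^{\epsilon j/2}\sum_{J\in\mathcal H_j,\ J^{j}\subset R}2|J|\le2|R|, \]
by the inductive hypothesis, \eqref{eq:pack} and the choice of $j_0$.
\end{proof}

\section{Domination by positive forms}\label{sec:dom}

For dyadic cubes we write $I\sim I'$ if $\ell(I)=\ell(I')$ and $I'\subset5I$. The goal of this section is the following theorem.

\begin{theorem}\label{thm:dom}
Let $T\in\K_\delta$ and $f,g\in L_c^\infty$, $g\ge0$. There are a sparse family $\W$ and exponentially sparse families $\{F_I\}$ and $\{G_I\}$, with rate depending only on $n$ and $\delta$, such that
\[ \int T_*f\;g\,dx\lesssim S_\W(f,g)+\sum_{I\sim I'}\frac1{|I|}\int_{F_I}|f|\,dy\int_{G_{I'}}g\,dx. \]
\end{theorem}

We first isolate the part of the operator that \eqref{eq:H} does not control. The recursion is modeled on Lerner's \cite{Ler16}, and the use of one Whitney decomposition for both functions comes from Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO}.

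\subsection*{The stopping cubes}
The Whitney cubes of a bounded open set $U$ are the maximal dyadic cubes $P$ with $9P\subset U$. They partition $U$, and $19P\not\subset U$. Consequently, two of them with $5P\cap5P'\ne\emptyset$ have side lengths within a factor of $4$.

Let $U_0$ be an open cube so large that $\supp f\subset3Q$ for every Whitney cube $Q$ that meets $\supp g$, and that $\supp g\subset U_0$. Given $U_t$, let $\W_t$ be the set of its Whitney cubes. Define $U_{t+1}$ to be the union, over $Q\in\W_t$, of the open sets
\[ \{M(f\chi_{3Q})>C_0\av f{3Q}\}\cup\{M(g\chi_{3Q})>C_0\av g{3Q}\}. \]
If $C_0\ge3^n$, this set lies in $5Q$, and its measure is at most $C_n|Q|/C_0$. So for $C_0$ large, depending only on $n$, we have $U_{t+1}\subset U_t$ and $|Q\cap U_{t+1}|\le|Q|/2$ for all $Q\in\W_t$. Thus $\W=\bigcup_t\W_t$ is sparse and $|U_t|\to0$.

Fix $Q\in\W_t$ and write $\alpha=\av f{3Q}$, $\beta=\av g{3Q}$. Let $\PP_Q$ be the set of cubes $P\in\W_{t+1}$ that meet $3Q$. Each of them is smaller than $Q$, since otherwise $Q\subset9P\subset U_{t+1}$. Hence they partition $3Q\cap U_{t+1}$. Because $19P\not\subset U_{t+1}$,
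\begin{equation}\label{eq:stop}
\av{f\chi_{3Q}}R\lesssim\alpha,\quad\av{g\chi_{3Q}}R\lesssim\beta\qquad\text{for all cubes }R\supset P\in\PP_Q.
\end{equation}
Also, $|f|\lesssim\alpha$ and $g\lesssim\beta$ almost everywhere on $3Q\setminus U_{t+1}$.

Let $\Pi_Q$ be the set of pairs $(P,P')$ of cubes in $\PP_Q$ such that $P\subset Q$ and $3P\cap3P'=\emptyset$. The sets $P\times P'$, where $(P,P')\in\Pi_Q$ and $Q\in\W$, are pairwise disjoint. Indeed, $P'\subset3Q\setminus3P$, and the triples of the cubes of $\W$ that contain a given point decrease with $t$. For such a pair define
\begin{align*}
X(P,P')&=\int_P\int_{P'}\frac1{|P|}\int_P|K(x,y)-K(x',y)|\,dx'\;|f(y)|g(x)\,dy\,dx,\\
Y(P,P')&=\int_P\int_{P'}\frac1{|P'|}\int_{P'}|K(x,y)-K(x,y')|\,dy'\;|f(y)|g(x)\,dy\,dx.
\end{align*}

\begin{lemma}\label{lem:dec}
If $T$ is a singular integral satisfying \eqref{eq:H}, then
\[ \int T_*f\;g\,dx\le CS_\W(f,g)+\sum_{Q\in\W}\sum_{(P,P')\in\Pi_Q}\min\big(X(P,P'),Y(P,P')\big). \]
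\end{lemma}

\begin{proof}
Let $\Lambda_Q=\int_QT_*(f\chi_{3Q})g\,dx$. The left-hand side is $\sum_{Q\in\W_0}\Lambda_Q$, and by Lemma~\ref{lem:cotlar}, $\sum_{Q\in\W_t}\Lambda_Q\lesssim\|f\|_\infty\|g\|_\infty|U_t|\to0$. So it suffices to prove that for $Q\in\W_t$,
\begin{equation}\label{eq:rec}
\Lambda_Q\le\sum_{P\in\PP_Q,\ P\subset Q}\Lambda_P+C\alpha\beta|Q|+\sum_{\Pi_Q}\min(X,Y).
\end{equation}
In doing so we may replace $f$ by $f\chi_{3Q}$. Write $f=f_0+\sum_{P'\in\PP_Q}b_{P'}$, where $b_{P'}$ is $f$ minus its mean on $P'$, restricted to $P'$. Then $|f_0|\lesssim\alpha$ and $\|b_{P'}\|_1\lesssim\alpha|P'|$. For $x\notin3P'$ let
\[ D_{P'}(x)=\int_{P'}\frac1{|P'|}\int_{P'}|K(x,y)-K(x,y')|\,dy'\,|f(y)|\,dy, \]
so that $|Tb_{P'}(x)|\le D_{P'}(x)$. Put $D_{P'}=0$ on $3P'$ and $D=\sum D_{P'}$. By \eqref{eq:H} and Lemma~\ref{lem:cotlar},
\begin{equation}\label{eq:good}
\int_Q(T_*f_0+D)\,dx\lesssim\alpha|Q|.
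\end{equation}

For any $\PP'\subset\PP_Q$ and almost every $x\notin\bigcup_{\PP'}3P'$,
\begin{equation}\label{eq:bad}
T_*\Big(\sum_{\PP'}b_{P'}\Big)(x)\le\sum_{\PP'}D_{P'}(x)+C\alpha.
\end{equation}
For $T$ itself this follows from the convergence of the sum in $L^2$. For the truncation at radius $r$ we must also count the cubes $P'$ that meet the sphere $|x-y|=r$. On them $|x-y|\approx r$, so by \eqref{eq:size} they contribute at most $Cr^{-n}\alpha\sum|P'|\lesssim\alpha$.

By \eqref{eq:good} and \eqref{eq:bad}, the integral of $T_*f\,g$ over $Q\setminus U_{t+1}$ is at most $C\alpha\beta|Q|$.

Now fix $P\in\PP_Q$ with $P\subset Q$. Let $P^\sharp$ be the union of the cubes $P'\in\PP_Q$ with $3P\cap3P'\ne\emptyset$; then $3P\subset P^\sharp\subset19P$. Divide the other cubes of $\PP_Q$ into $\PP_X$, those with $X(P,P')\le Y(P,P')$, and $\PP_Y$, the rest. Then
\[ f=f\chi_{3P}+f\chi_{P^\sharp\setminus3P}+\sum_{\PP_Y}b_{P'}+\phi,\qquad\phi=f_0-f_0\chi_{P^\sharp}+\sum_{\PP_X}b_{P'}. \]
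On $P$ we have $T_*(f\chi_{P^\sharp\setminus3P})\lesssim\alpha$ by \eqref{eq:size} and \eqref{eq:stop}, and \eqref{eq:bad} applies to the sum over $\PP_Y$. The function $\phi$ vanishes on $3P$, equals $f$ on the cubes of $\PP_X$, and is $O(\alpha)$ elsewhere. Therefore, by \eqref{eq:H}, for almost all $x,x'\in P$,
\[ T_*\phi(x)\le T_*\phi(x')+\sum_{\PP_X}\int_{P'}|K(x,y)-K(x',y)||f(y)|\,dy+C\alpha. \]
The last term also absorbs the effect of moving the center of truncation from $x$ to $x'$. This involves only points $y\notin3P$ with $|x'-y|\approx r\gtrsim\ell(P)$, and there we use \eqref{eq:size} and \eqref{eq:stop}. Average over $x'\in P$. By \eqref{eq:bad}, and Lemma~\ref{lem:cotlar} applied to $f_0\chi_{P^\sharp}$,
\[ \av{T_*\phi}P\le\av{T_*f_0+D}P+C\alpha. \]
Multiplying by $g$, integrating, and using $\av gP\lesssim\beta$, we obtain
\[ \int_PT_*f\;g\,dx\le\Lambda_P+C\beta\int_P(T_*f_0+D+\alpha)\,dx+\sum_{\PP_X}X+\sum_{\PP_Y}Y. \]
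Summing over $P$ and using \eqref{eq:good} gives \eqref{eq:rec}.
\end{proof}

\subsection*{A trace estimate}
For $i\in\Z$, let $J$ and $J'$ be the dyadic cubes of side $2^i$ that contain $x$ and $y$. If $3J\cap3J'=\emptyset$, put
\[ O_i(x,y)=\av{K(x,y)-K(\cdot,y)}J+\av{K(x,y)-K(x,\cdot)}{J'}, \]
and otherwise put $O_i(x,y)=0$. By \eqref{eq:size}, $O_i(x,y)\lesssim|x-y|^{-n}$. The next lemma says that $O_i$ is small not only for Lebesgue measure but for every measure of dimension close to $n$. It is a variant of the classical trace theorem for Besov spaces.

\begin{lemma}\label{lem:trace}
Let $T\in\K_\delta$ and $\epsilon=\delta^2/(2n+2)$. Let $\mu$ be an absolutely continuous measure such that $\mu(J)\le(2^k/\ell(J))^\epsilon|J|$ for all dyadic $J$ with $\ell(J)\le2^k$. Then for all $x$ and all $i\le k$,
\[ \int_{2^k\le|x-y|<2^{k+1}}O_i(x,y)\,d\mu(y)\lesssim2^{-\epsilon(k-i)}. \]
The same holds with the roles of $x$ and $y$ exchanged.
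\end{lemma}

\begin{proof}
The hypotheses are symmetric in the two variables and invariant under dyadic dilations, so it is enough to prove the first statement for $k=0$.

We begin by showing that the difference and the integral in \eqref{eq:mean} may be taken in the same variable: for all $z$ and $|h|\le1/8$,
\begin{equation}\label{eq:mixed}
\int_{1/2\le|z-y|\le4}|K(z,y+h)-K(z,y)|\,dy\lesssim|h|^{2\epsilon}.
\end{equation}
Let $\rho=\frac18|h|^{\delta/(n+1)}$. Replacing $K(z,\cdot)$ by $K(z',\cdot)$, where $z'\in B(z,\rho)$, changes the integral by $O(\rho^\delta)$, by the transposed form of \eqref{eq:mean}. The average of the new integral over $z'$ is $O(\rho^{-n}|h|^\delta)$, by Fubini's theorem and \eqref{eq:mean}. This proves \eqref{eq:mixed}.

Put $s=-i$, and fix $s_0$ with $\sqrt n\,2^{-s_0}\le1/8$. For $s<s_0$ the lemma follows from the bound $O_i\lesssim1$, so let $s\ge s_0$. Let $Z$ be the union of the dyadic cubes of side $2^{-s_0}$ that meet the annulus, and let $\mathbb E_j$ denote averaging over the dyadic cubes of side $2^{-j}$. Write $K_z=K(z,\cdot)$. If $|z-x|\le1/8$ and $j\ge s_0$, then \eqref{eq:mixed} gives
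\[ \int_Z|K_z-\mathbb E_jK_z|\,dy\lesssim2^{-2\epsilon j}. \]
Moreover, $\int\psi\,d\mu\le2^{\epsilon j}\int\psi\,dy$ if $\psi\ge0$ is constant on the dyadic cubes of side $2^{-j}$. Since $\mathbb E_jK_z\to K_z$ almost everywhere,
\[ \int_Z|K_z-\mathbb E_sK_z|\,d\mu\le\sum_{j\ge s}\int_Z|\mathbb E_{j+1}K_z-\mathbb E_jK_z|\,d\mu\lesssim2^{-\epsilon s}. \]
The second term in $O_i(x,\cdot)$ is at most
\[ |K_x-\mathbb E_sK_x|+\mathbb E_s|K_x-\mathbb E_sK_x|. \]
The first term is at most an average, over points $z$ with $|z-x|\le\sqrt n\,2^{-s}$, of
\[ |K_x-\mathbb E_sK_x|+|K_z-\mathbb E_sK_z|+\mathbb E_s|K_x-K_z|. \]
Each of these five functions has $\mu$-integral $O(2^{-\epsilon s})$ over $Z$. For the last one we use $\int_Z|K_x-K_z|\,dy\lesssim2^{-\delta s}\le2^{-2\epsilon s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Let $\{F_I\}$ and $\{G_I\}$ be given by Lemma~\ref{lem:build} for $f$ and $g$, with the family $\W$ constructed above and the $\epsilon$ of Lemma~\ref{lem:trace}. Let $F^k$ and $G^k$ be the unions of the sets $F_I$ and $G_I$ with $\ell(I)=2^k$.

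In Lemma~\ref{lem:dec} we use the oscillation over the \emph{smaller} cube. If $2^i=\min(\ell(P),\ell(P'))$, then
\[ \min(X,Y)\le\sum_k\iint_{\substack{P\times P'\\2^k\le|x-y|<2^{k+1}}}O_i(x,y)|f(y)|g(x)\,dy\,dx. \]
Only those $k$ with $2^k\ge\max(\ell(P),\ell(P'))$ occur. We cover the domain of the $k$-th integral by three sets.

\emph{The set where $y\notin F^k$.} Fix $Q$, and let $\mu_k$ be the restriction of $|f|\,dy$ to
\[ \bigcup\{P'\in\PP_Q:\ell(P')\le2^k\}\setminus F^k. \]
Suppose that a dyadic cube $J$ with $\ell(J)\le2^k$ meets this set at a point of $P'$. If $J\supset P'$, then $\mu_k(J)\lesssim\alpha|J|$ by \eqref{eq:stop}. If $J\subset P'$, then Lemma~\ref{lem:build} and \eqref{eq:stop} give $\mu_k(J)\lesssim\alpha(2^k/\ell(J))^\epsilon|J|$. So Lemma~\ref{lem:trace} applies to a multiple of $\mu_k$. For fixed $x\in P$, the integrals in $y$, summed over $P'$ and $k$, are thus at most
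\[ C\alpha\sum_{2^i\le\ell(P)\le2^k}2^{-\epsilon(k-i)}\lesssim\alpha, \]
where the sum is over $i$ and $k$. Integrating against $g$ over $Q$, we find that $\Pi_Q$ contributes at most $C\alpha\beta|Q|$. The sum over $Q$ is at most $CS_\W(f,g)$.

\emph{The set where $x\notin G^k$.} The same argument with the variables exchanged bounds the integrals in $x$ by $C\beta$ for each fixed $y\in P'$. Integrating against $|f|$ over $3Q$ again gives $C\alpha\beta|Q|$.

\emph{The set where $y\in F^k$ and $x\in G^k$.} Here we use $O_i\lesssim2^{-kn}$. Since the sets $P\times P'$ are pairwise disjoint, the total contribution of all $Q$ is at most
\[ C\sum_k2^{-kn}\iint_{\substack{G^k\times F^k\\|x-y|<2^{k+1}}}|f(y)|g(x)\,dy\,dx\le C\sum_{I\sim I'}\frac1{|I|}\int_{F_I}|f|\int_{G_{I'}}g. \qedhere \]
\end{proof}

\section{Singular integrals and maximal singular integrals}\label{sec:proofs}

By duality and monotone convergence, to estimate $\|T_*f\|_{L^p(u)}$ it suffices to bound $\int T_*f\,g\,dx$ when $g=u^{1/p}h\in L_c^\infty$, $h\ge0$ and $\|h\|_{p'}\le1$. In the one-weight case $u=w$. The term $S_\W(f,g)$ is always controlled by Lemma~\ref{lem:sparse}. Denote the second term in Theorem~\ref{thm:dom} by $\Sigma$, and note that each cube is related to $5^n$ cubes by $\sim$.

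\subsection*{One weight inequalities: the estimate in Theorem~\ref{thm:one}}
Let $\sigma=w^{1-p'}$. If $I\sim I'$, then $\sigma(I)^{1/p'}w(I')^{1/p}\lesssim[w]_{A_p}^{1/p}|I|$. By H\"older's inequality,
\[ \Sigma\lesssim[w]_{A_p}^{\frac1p}\Big(\sum_I\sigma(I)^{1-p}\Big(\int_{F_I}|f|\Big)^p\Big)^{\frac1p}\Big(\sum_{I}w(I)^{1-p'}\Big(\int_{G_{I}}g\Big)^{p'}\Big)^{\frac1{p'}}. \]
Apply Lemma~\ref{lem:emb1} to the first sum with $w\in A_p$, and to the second with $\sigma\in A_{p'}$. As $\|g\|_{L^{p'}(\sigma)}\le1$, we get
\[ \Sigma\lesssim[w]_{A_p}^{\frac1p+\frac1{p(p-1)}+\frac1{p'}}\|f\|_{L^p(w)}. \]
This exponent equals $1+\frac1{p(p-1)}$, and it exceeds the one in Lemma~\ref{lem:sparse}. \qed

\subsection*{Two weight inequalities: proof of Theorem~\ref{thm:two}}
If $I\sim I'$, both cubes lie in $5I$, so by convexity $\|v^{-1/p}\|_{B,I}\|u^{1/p}\|_{A,I'}\lesssim[u,v]_{A,B}$. The generalized H\"older inequality then gives
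\[ \Sigma\lesssim[u,v]_{A,B}\sum_{I\sim I'}\|fv^{1/p}\chi_{F_I}\|_{\bar B,I}\,\|h\chi_{G_{I'}}\|_{\bar A,I'}\,|I|. \]
By H\"older's inequality and Lemma~\ref{lem:emb2}, applied to $\bar B\in B_p^\downarrow$ and to $\bar A\in B_{p'}^\downarrow$, the sum is at most $C\|fv^{1/p}\|_p\|h\|_{p'}$. Since $B_p^\downarrow\subset B_p$, Lemma~\ref{lem:sparse} also applies, and the proof is complete. \qed

\subsection*{Kernels with jumps: proof of Theorem~\ref{thm:jump}}
This time we use the oscillation over the \emph{larger} cube in Lemma~\ref{lem:dec}. Fix $Q$, a cube $P'\in\PP_Q$ and $y,y'\in P'$, and let $r=\sqrt n\,\ell(P')$. Sum over the cubes $P$ with $(P,P')\in\Pi_Q$ and $\ell(P)\le\ell(P')$. By \eqref{eq:stop},
\[ \sum_P\int_P|K(x,y)-K(x,y')|g(x)\,dx\lesssim\beta\sum_P\int_P\sup_{z\in P}|K(z,y)-K(z,y')|\,dx. \]
The last sum is bounded: use \eqref{eq:jump} where $|x-y|\ge4r$ and \eqref{eq:size} elsewhere. Hence the terms $Y(P,P')$ with $\ell(P)\le\ell(P')$ add up to at most $C\beta\int_{3Q}|f|\lesssim\alpha\beta|Q|$. The transposed condition gives the same bound for the terms $X(P,P')$ with $\ell(P')<\ell(P)$. Therefore $\int T_*f\,g\,dx\lesssim S_\W(f,g)$, and the theorem follows from Lemma~\ref{lem:sparse}. \qed

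\section{Sharpness}\label{sec:ex}

Throughout this section $m$ is a large integer, $N=2^m$ and $\mathbf e=(\frac12,0,\dots,0)$. Implicit constants do not depend on $m$.

\subsection*{One weight inequalities: the exponent in Theorem~\ref{thm:one}}
Let $\gamma(p)=1+\frac1{p(p-1)}$. We have $\gamma(p')=(p-1)\gamma(p)$ and $[w^{1-p'}]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$, so by duality we may assume $p\ge2$. (For $p=2$, compare \cite{Rough}.) Put
\[ \rho=N^{-2n},\qquad d=\lceil m^{p-2}\rceil,\qquad L=dm\approx m^{p-1}. \]

\emph{The kernel.} Let $\Theta$ be the set of directions of the points $z\in\mathbf e+\Z^n$ with $|z|\le\sqrt nN$. On $S^{n-1}$ define
\[ \Omega_+(\xi)=\min\Big(1,\Big(2-\frac{\dist(\xi,\Theta)}{6\sqrt n\,\rho}\Big)_+\Big), \]
and let $\Omega$ be $\Omega_+$ minus its mean. As $n\ge2$, the support of $\Omega_+$ has measure $\lesssim N^n\rho^{n-1}\le\rho^{1/2}$. Its Lipschitz constant is at most $1/\rho$. Thus the left-hand side of \eqref{eq:mean}, with $t=|h|/r$, is $\lesssim t+\rho^{1/2}\min(1,t/\rho)\lesssim t^{1/2}$. Since $\Omega$ is bounded and has mean zero, $T_\Omega$ is bounded on $L^2$. So $T_\Omega\in\K_{1/2}$, uniformly in $m$.

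\emph{The weight.} We construct generations $0,\dots,d$ of cubes, starting from $[0,1)^n$. Divide each cube of generation $j<d$ into $N^n$ equal cells, of side $r_j$. In a cell with center $c$ mark the two points $a=c-r_j\mathbf e/2$ and $b=c+r_j\mathbf e/2$. The cube with center $a$ and side $\rho r_j$ belongs to generation $j+1$. To $b$ we attach the number $r_b=r_j$ and the ball $B_b=B(b,r_b/10)$.

The cubes of generation $j$ have total measure $\rho^{nj}$. Let $S$ be the union of those of generation $d$. The balls $2B_b$ are pairwise disjoint, and $\dist(2B_b,S)\gtrsim r_b$. Let $\mu$ be the uniform probability measure on the centers of the cubes in $S$, and define
\begin{gather*}
s_b(x)=\frac1m\Big(\frac{|x-b|}{r_b}\Big)^{-n+1/m},\qquad w_2=1+\sum_bs_b\chi_{B_b},\\
w_1=(M\mu)^{1-1/L},\qquad w=w_1w_2^{1-p}.
\end{gather*}

Each cell of side $r_j$ has $\mu$-measure $\rho^{-nj}r_j^n$. It follows that $M\mu\approx\rho^{-nj}$ on $2B_b$ when $r_b=r_j$. Since $\rho^{-nd/L}=2^{2n^2}$, also $w_1\approx\rho^{-nj}$ there. On a cube of $S$ with center $a$ and side $\ell$ we have $w_2=1$ and $M\mu(x)\gtrsim\rho^{-nd}(|x-a|/\ell)^{-n}$. Integrating gives $w(S)\gtrsim L$.

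We claim that $[w]_{A_p}\lesssim L$. Note that $w^{1-p'}=w_1^{1-p'}w_2$. Suppose first that the cube $Q$ lies in some $2B_b$. There $w_1$ is comparable to a constant and $w_2\approx1+s_b$, so $\av{w_2}Q\lesssim m\inf_Qw_2$. Hence
\[ \av wQ\av{w^{1-p'}}Q^{p-1}\lesssim m^{p-1}\le L. \]
For any other $Q$, each ball $B_b$ that meets $Q$ has $r_b\lesssim\ell(Q)$. These balls are disjoint and $\int_{B_b}s_b\lesssim|B_b|$, so $\av{w_2}Q\lesssim1$. By Theorem~\ref{thm:known}(d),
\[ \av wQ\av{w^{1-p'}}Q^{p-1}\lesssim\av{w_1}Q/\inf_Qw_1\lesssim L. \]

\emph{The test function.} Let $f=\sum_bs_b\chi_{B(b,\rho r_b)}$. (It can be replaced by a bounded truncation without affecting the estimates below.) Since $\rho^{1/m}=2^{-2n}$, the term indexed by $b$ has integral $\approx r_b^n$. As $f\le w_2$,
\[ \int f^pw\,dx\le\int fw_1\,dx\approx\sum_{j<d}\rho^{nj}\rho^{-nj}=d. \]

Let $x\in S$ and $j<d$. Let $W$ be the cube of generation $j$ that contains $x$, and let $a$ be the center of the cube of generation $j+1$ that contains $x$. For each of the $N^n$ points $b$ marked in the cells of $W$, we have $(a-b)/r_j\in\mathbf e+\Z^n$. So $\Omega_+(x-y)=1$ for $y\in B(b,\rho r_j)$. These balls contribute
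\[ \gtrsim\sum_b\frac{r_j^n}{|a-b|^n}\gtrsim m \]
to $\int\Omega_+(x-y)|x-y|^{-n}f(y)\,dy$, and the $d$ generations together contribute $\gtrsim L$.

The mean of $\Omega_+$ is $O(\rho^{1/2})$. The averages of $f$ over cubes containing $x$ are bounded, as we saw for $w_2$, and $r_{d-1}\lesssim|x-y|\lesssim1$ on the support of $f$. So subtracting the mean changes the integral by $O(\rho^{1/2}\log(1/r_{d-1}))=O(\rho^{1/2}L)$. For large $m$ we conclude that $T_\Omega f\gtrsim L$ on $S$, and
\[ \|T_\Omega\|_{L^p(w)}\gtrsim L\,(L/d)^{1/p}=L\,m^{1/p}\approx L^{\gamma(p)}. \]

To get a single kernel, consider the Banach space of bounded functions $\Omega$ of mean zero with $T_\Omega\in\K_{1/2}$, normed by the constants in \eqref{eq:size} and \eqref{eq:mean}. Fix $0<\gamma<\gamma(p)$. The seminorms $\Omega\mapsto[w]_{A_p}^{-\gamma}\|T_\Omega\|_{L^p(w)}$, $w\in A_p$, are continuous by the first part of the theorem, and we have shown that they are not uniformly bounded. By the Banach-Steinhaus theorem their supremum is finite only on a meagre set. Letting $\gamma$ increase to $\gamma(p)$ along a sequence, we obtain an $\Omega$ outside all of these sets. \qed

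\subsection*{Two weight inequalities: proof of Theorem~\ref{thm:sharp}}
Now let $\rho$ be a parameter with $1/N\le\rho\le1/m$. Let $E$ be the $\rho$-neighborhood of $\Z^n$ and $F=E+\mathbf e$. With $\psi(t)=\min(1,(2-t)_+)$ and $\zeta(x)=\psi(\dist(x,\Z^n)/\rho)$, define
\[ K(x,y)=\zeta(x)\zeta(y-\mathbf e)\,\frac{\psi(|x-y|/N)}{|x-y|^n}. \]
This kernel is supported where $1/4\le|x-y|\le2N$, and the averages of $\zeta$ over balls of radius $\gtrsim1$ are $O(\rho^n)$. By Schur's test, the norm of $T$ on $L^2$ is $\lesssim m\rho^n\le1$. The left-hand side of \eqref{eq:mean} and its transpose, with $t=|h|/r$, are
\begin{equation}\label{eq:exmod}
\lesssim\rho^n\min(1,tN/\rho)\le\rho\min(1,tN^2).
\end{equation}

Define the weights by $u^{1/p}=\rho^{-n/p}\chi_E$ and $v^{-1/p}=\rho^{-n/p'}\chi_F+\rho^{n/p}$. Let $R=[0,N]^n$ and $f=\chi_{F\cap R}$. Then $\|f\|_{L^p(v)}\lesssim\rho^nN^{n/p}$, while $Tf\gtrsim m\rho^n$ on $E\cap R$ and $u(R)\approx N^n$. Hence
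\begin{equation}\label{eq:exlow}
\|T\|_{L^p(v)\to L^p(u)}\gtrsim m.
\end{equation}
A cube that meets both $E$ and $F$ has side at least $1/4$, so both sets have density $O(\rho^n)$ in it. Since $t\le A^{-1}(t)\bar A^{-1}(t)$, on such a cube $\|\chi_E\|_{A,Q}\lesssim\rho^n\bar A^{-1}(\rho^{-n})$, and likewise for $F$ and $B$. The constant term in $v^{-1/p}$ contributes $O(1)$ on every cube. Therefore
\begin{equation}\label{eq:exbump}
[u,v]_{A,B}\lesssim1+\rho^n\,\bar A^{-1}(\rho^{-n})\,\bar B^{-1}(\rho^{-n}).
\end{equation}
By \eqref{eq:exlow}, it remains in each case to make this $o(m)$ along a sequence.

\emph{Case} (a). The assumption on $\eta$ gives $\liminf_m m^{-1}\log(1/\eta(4^{-m}))=0$. So we can choose $m_i$ and $\rho_i=2^{-h_i}$ such that
\[ \rho_i\le\min\big(\eta(4^{-m_i}),1/m_i\big),\qquad h_i\ge i,\qquad m_i\ge i^3h_i. \]
Since $\eta$ is increasing and concave, \eqref{eq:exmod} is at most $\eta(t)$. Let $\Phi_i(t)=t^p$ for $t\le\rho_i^{-n}$, continued along its tangent line for larger $t$, and set
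\[ \bar B=\sum_i\frac{\Phi_i}{i^2h_i}. \]
This is a Young function, $\bar B(t)/t^p$ is non-increasing, and $\int_1^\infty\Phi_i(t)t^{-p-1}\,dt\lesssim h_i$. So $\bar B\in B_p^\downarrow$. For large $i$ we have $\bar B^{-1}(\rho_i^{-n})\le(i^2h_i\rho_i^{-n})^{1/p}$. Define $\bar A$ in the same way with $p'$ in place of $p$. Then \eqref{eq:exbump} is $\lesssim i^2h_i\le m_i/i$.

\emph{Case} (b). Take $m_i=i^5$ and $\rho_i=2^{-m_i}$. Then \eqref{eq:exmod} is at most $t^{1/2}$. With $t_i=\rho_i^{-n/p}$, let
\[ \bar B(t)=t^{(p+1)/2}+\sum_ii^{-2}t_i^{p-1}(t-t_i)_+. \]
Then $\bar B\in B_p$ and $\bar B^{-1}(\rho_i^{-n})\le2i^2t_i$. With the corresponding choice of $\bar A$, \eqref{eq:exbump} is $\lesssim i^4=m_i/i$.

\emph{Case} (c). Again take $\rho=2^{-m}$. For the functions in \eqref{eq:log}, inequality \eqref{eq:exbump} gives
\[ [u,v]_{A,t^{p'}}+[u,v]_{t^p,B}\lesssim m^{\frac{p-1+\tau}p}+m^{\frac{p'-1+\tau}{p'}}, \]
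which is $o(m)$ because $\tau<1$. \qed

\end{document}
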